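# Nishida Relations in Bordism at Every Prime

Claude

*Autonomous unpublished manuscript*

In [3, 4] Bisson and Joyal described the Dyer-Lashof operations of unoriented bordism by means of $D$-rings. They gave the Nishida relations with the Landweber-Novikov operations, and an equivalence with the corresponding structure in mod 2 homology. Baker [2] extended their homology formulas to odd primes and gave a general naturality formula for coactions. Li [15] has recently written out the cyclic power operation on the cooperations of periodic complex bordism. To our knowledge the bordism theorems have had no odd-primary counterpart. One obstacle is the choice of theory: the obvious candidate $MU/(p,v_1,v_2,\ldots)$ is not an $E_\infty$-algebra over $MU$ (Proposition 4).

For each odd prime $p$ we construct an $E_\infty$-ring $M$ by making an Adams operation trivial on periodic complex bordism. Its coefficient ring classifies formal group laws of order $p$ over the odd dual numbers. For $M$ we prove the Nishida relations, the freeness theorem, the equivalence of categories and the substitution formula (Theorems 4, 5 and 7). We also prove a converse: every $D$-ring is the homotopy of a unique $H_\infty$-ring under $M$ (Theorem 6). The prime $p$ is odd until the last remark, which explains how the same proofs give these results for $MO$. A different odd-primary analogue of $MO$ was constructed by Bullett [6].

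## 1. $D$-rings over the dual numbers.

A *ring* is a $\mathbf Z$-graded, graded commutative $\mathbf F_p$-algebra, and all maps and series are homogeneous. The variables $x,y,s,t$ have degree $-2$ and $\epsilon,u,v$ have degree $-1$. A *law* over $R$ is a commutative formal group law $F(x,y)$ of degree $-2$ over $R[\epsilon]$ with $[p](x)=0$.

Let $G(R)$ be the group, under composition, of series of degree $-2$ of the form
$$h(x)=\sum_{i\ge0}(h_i+\epsilon k_i)x^{i+1},\qquad h_0=1 .$$
It is represented by the Hopf algebra $\mathcal B=\mathbf F_p[h_1,h_2,\ldots]\otimes\Lambda[k_0,k_1,\ldots]$, and it acts on laws by $F^h(x,y)=hF(h^{-1}x,h^{-1}y)$. The additive series $\xi(x)=\sum(\xi_i+\epsilon\tau_i)x^{p^i}$ form the stabilizer $G_0$ of the additive law. This subgroup is represented by the dual Steenrod algebra $\mathcal A$. The use of $\epsilon$ to describe $\mathcal A$ is taken from Inoue [12].

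Let $G_1\subset G$ consist of the series with linear term $x$ and no term in $x^{p^j}$ for $j\geq1$. Solving for one coefficient at a time, we write each $h$ uniquely as $a\circ\xi$ with $a\in G_1$ and $\xi\in G_0$. Recall from Lazard [14] that a formal group law with $[p](x)=0$ is strictly isomorphic to the additive law. Hence
$$G\cong G_1\times G_0,\qquad \{\text{laws}\}\cong G/G_0\cong G_1. \tag{1}$$
So laws are classified by the ring
$$N=\mathbf F_p[a_i]\otimes\Lambda[a_i'],\qquad |a_i|=2i,\quad |a_i'|=2i+1,$$
where $i\geq1$ and $i+1$ is not a power of $p$. It is the algebra of differential forms on $MU_*/(p,v_1,\ldots)$.

Put $R\{t\}=R[[t]][u]$, $\mathbf t=t+\epsilon u$ and $K_t=R\{t\}[t^{-1}]$. A substitution $\mathbf t\mapsto c+\epsilon c'$ means $t\mapsto c$, $u\mapsto c'$. We use $\mathbf s=s+\epsilon v$ and $R\{s,t\}$ in the same way. For a law $F$, with indices in $\mathbf F_p$, put
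$$\chi_t=\prod_{i\ne0}[i](\mathbf t)\Big|_{\epsilon=0},\qquad g_t(x)=\prod_i\big(x+_F[i]\mathbf t\big),\qquad f_t=g_t/\chi_t\in G(K_t).$$
Thus $f_t$ is a normalization of Lubin's isogeny [16], and $\chi_t=-t^{p-1}+\cdots$. Put also
$$\Delta=\prod_{(i,j)\ne(0,0)}\big([i]\mathbf t+_F[j]\mathbf s\big)\Big|_{\epsilon=0},\qquad K_{s,t}=R\{s,t\}[\Delta^{-1}].$$

**Definition:** A *$D$-ring* is a ring $R$ with a law $F$ and a degree preserving ring homomorphism $D_t:R\to K_t$ such that:

- (D1) if $|r|$ is $2m$ or $2m+1$, then $\chi_t^{-m}D_t(r)$ lies in $R\{t\}$ and has constant term $r^p$;
- (D2) $D_t(r)$ is invariant under $\mathbf t\mapsto[i]\mathbf t$ for $i\neq0$;
- (D3) $f_t$ is a homomorphism from $F$ to $D_tF$, where $D_t(\epsilon)=\epsilon$;
- (D4) $D_sD_t(r)$ is symmetric in $\mathbf s$ and $\mathbf t$, where $D_s$ is extended to $K_t\to K_{s,t}$ by $D_s(\mathbf t)=f_s(\mathbf t)$.

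A *$D$-map* is a ring map preserving $F$ and $D_t$. A *$Q$-ring* is a $D$-ring whose law is additive, and we then write $Q_t$ for $D_t$.

By (D1), applying $D_s$ to the coefficients of a homogeneous series and $f_s$ to its variables introduces a power of $s^{-1}$ bounded in terms of the degree. So the extension in (D4) converges, as do the substitutions below. From (D3) we get $D_s([i]\mathbf t)=f_s([i]\mathbf t)$, and therefore
$$D_s(\chi_t)=\Delta/\chi_s^{\,p},\qquad f_{s,t}:=(D_sf_t)\circ f_s=\Delta^{-1}\prod_{i,j}\big(x+_F[i]\mathbf t+_F[j]\mathbf s\big). \tag{2}$$
In particular $f_{s,t}$ is symmetric.

Given (D3), the other axioms need only be checked on ring generators. The one point to verify is (D1) for a product of two odd elements. Give $t$ order 2 and $u$ order 1. The substitution in (D2) multiplies the lowest monomial $u^at^b$ by $i^{a+b}$, so the order of a nonzero $D_t(r)$ is $0$ or $-1$ modulo $2(p-1)$. If $|r|=2m+1$, this order exceeds $2m(p-1)$, so it is at least $2(m+1)(p-1)-1$. A product of two such series has order greater than $2(m+m'+1)(p-1)$, as required.

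It follows that pushouts of $D$-rings are relative tensor products. Each coefficient of each axiom is a finite identity, so an $N$-module $V$ generates a free $D$-ring $D\langle V\rangle$, and a graded vector space $V$ generates a free $Q$-ring $Q\langle V\rangle$.

For $h\in G(R)$ let $h^*$ be the $R$-linear substitution $\mathbf t\mapsto h(\mathbf t)$, $\mathbf s\mapsto h(\mathbf s)$. A superscript $h$ on $f$, $\chi$ or $\Delta$ refers to the law $F^h$. We call $h$ *compatible* if
$$(D_th)\circ f_t=(h^*f^h_t)\circ h,\quad\text{that is,}\quad (D_th)(f_t(x))=\frac{\prod_i h(x+_F[i]\mathbf t)}{\prod_{i\neq0}h([i]\mathbf t)|_{\epsilon=0}} . \tag{3}$$

**Lemma 1.** *If $h$ is compatible in a $D$-ring $R$, then $F^h$ and $D^h_t=(h^*)^{-1}D_t$ define a $D$-ring $R^h$. The series $h^{-1}$ is compatible in $R^h$. If $h'$ is compatible in $R^h$, then $h'\circ h$ is compatible in $R$ and $R^{h'\circ h}=(R^h)^{h'}$.*

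*Proof.* The automorphism $h^*$ preserves $R\{t\}$ and constant terms, and $h^*\chi_t^h/\chi_t$ is a unit with constant term 1. This gives (D1). Axiom (D2) follows from $[i]_{F^h}\circ h=h\circ[i]_F$. By (3), $h^*f_t^h=D_th\circ f_t\circ h^{-1}$ is a homomorphism from $F^h$ to $D_t(F^h)$, which gives (D3).

Next, $h^*\Delta^h$ is a unit multiple of $\Delta$, and
$$h^*D^h_s=D_sh^*\quad\text{on }K_t. \tag{4}$$
Indeed this holds on $R$ by definition and on $\mathbf t$ by (3). So far (D4) has not been used. Now $h^*D_s^hD_t^h=D_sD_t$ gives (D4) for $R^h$. The last two assertions follow by inverting and composing the equations (3). ∎

**Proposition 1.** *For a $D$-ring $R$ there is a unique $D$-structure on $\mathcal B\otimes R$ which extends that of $R$ and makes the universal series $h$ compatible. A $D$-map $\mathcal B\otimes R\to S$ is the same as a $D$-map $R\to S$ together with a compatible series in $S$.*

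*Proof.* Since $f_t$ is invertible, (3) defines an element $D_th$ of $G(K_t)$, hence a ring homomorphism $D_t$ on $\mathcal B\otimes R$. Axiom (D3) is inherited from $R$, and (D2) is visible in (3).

For (D1) we use Lubin's argument. Let $C$ be the even part of $(\mathcal B\otimes R)\{t\}[\epsilon]$, and let $c(x)\in C[[x]]$ be invariant under $x\mapsto x+_F\mathbf t$. Then $c(x)-c(0)$ vanishes at the points $[i]\mathbf t$, whose differences are not zero divisors. So it is divisible by $g_t$. The quotient is again invariant, because $g_t$ is invariant and is not a zero divisor. By iteration $c$ is a power series in $g_t$. In particular
$$\prod_ih(x+_F[i]\mathbf t)=\sum_{j\geq0}c_j\,g_t(x)^{j+1},\qquad c_j\in C.$$
Setting $t=u=0$ shows that $c_j$ has constant term $h_j^p$. By (3),
$$D_th_j+\epsilon D_tk_j=\chi_t^{\,j}\,c_j\cdot\chi_t/h^*\chi^h_t,$$
which proves (D1).

For (D4), apply $D_s$ to (3) and compose on the right with $f_s$. Using (4), and (3) once more, we find
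$$(D_sD_th)\circ f_{s,t}=(h^*f^h_{s,t})\circ h .$$
By (2), $D_sD_th$ is symmetric. The universal property is immediate from (3). ∎

We write $\Gamma R=(\mathcal B\otimes R)^h$. The counit $\Gamma R\to R$ is a $D$-map, because the identity series is compatible. The diagonal $\delta:\Gamma R\to\Gamma\Gamma R$ is given by $h\mapsto h'\circ h$, where $h'$ is the universal series of the outer factor. It too is a $D$-map: by Lemma 1, $h'\circ h$ is compatible in $S=(\mathcal B\otimes\Gamma R)^{h^{-1}}$, and $S^{h'\circ h}=\Gamma\Gamma R$.

## 2. A bordism theory of characteristic $p$.

Write $H=H\mathbf F_p$. Call a spectrum *split* if it is a wedge of suspensions of $H$. An *algebra* over an $E_\infty$-ring always means an $E_\infty$-algebra.

**Theorem 1.** *There is a split $E_\infty$-ring $M$ with $\pi_*M=N$ and with $E_\infty$-maps $MU\to M\to H$. For every spectrum $X$ the $N$-module $M_*X$ is free, and $M_*X\otimes_N\mathbf F_p=H_*X$. For every $M$-algebra $E$ there are natural isomorphisms*
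$$E^*(BC_p)=E_*\{t\},\qquad \pi_*(M\wedge E)=\mathcal B\otimes E_* .$$

*Proof.* **The Adams operation.** We use Sullivan's Galois symmetry [22]. Multiplicative Adams operations on $MU$ are known (see [8] and [10]), but we need a construction which keeps track of Euler classes.

Let $\mathcal C$ be the full category of schemes over $\mathbf Q(\zeta_p)$ whose objects are finite products of the schemes $GL_n$, $\mathbf A^n$ and $\mathbf A^n-0$, for $n\geq1$. Their spaces of complex points are simple and of finite type. The comparison theorem ([1, §12], in functorial form [9, Ch. 8]) identifies the profinite completion of $X(\mathbf C)$ with that of the étale homotopy type of $X_{\mathbf C}$. So $\mathrm{Aut}(\mathbf C/\mathbf Q(\zeta_p))$ acts on the product preserving functor $X\mapsto X(\mathbf C)^\wedge_p$. On $\pi_1GL_1(\mathbf C)^\wedge_p=\mathbf Z_p$ it acts through the cyclotomic character, whose image is $1+p\mathbf Z_p$. Choose $\sigma$ acting there by $1+p$.

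Extend the functor by colimits to a functor $\Phi$ from presheaves of spaces on $\mathcal C$ to spaces with an action of $\mathbf Z=\langle\sigma\rangle$. It still preserves finite products. Apart from the action, it agrees with complex realization up to mod $p$ equivalence.

Consider the presheaves of action groupoids
$$\mathcal G_n=BGL_n,\qquad\mathcal E_n=\mathbf A^n/\!/GL_n,\qquad\mathcal E_n^\circ=(\mathbf A^n-0)/\!/GL_n,$$
with $\mathcal E^\circ_0=\emptyset$. Under direct sum, $\mathcal G$ and $\mathcal E$ are commutative monoids graded by the *weight* $n$. The zero section $\mathcal G\to\mathcal E$ is a map of commutative monoids, and $\mathcal E^\circ$ is an ideal in $\mathcal E$. So the $p$-completed cofibres $U_n$ of $\Sigma^\infty_+\Phi\mathcal E^\circ_n\to\Sigma^\infty_+\Phi\mathcal E_n$ form a graded $E_\infty$-ring $U$ with a $\mathbf Z$-action, and there is an equivariant $E_\infty$-map $\Sigma^\infty_+\Phi\mathcal G\to U$. Without the action, $U$ is the $p$-completion of the usual graded ring of Thom spaces $MU(n)$.

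**The spectrum.** Let $W$ be the colimit of the $\mathbf Z$-action on $U$ in graded $p$-complete $E_\infty$-rings. Thus $W=U\wedge_{U\wedge U}U$, along the maps $(1,1)$ and $(1,\sigma)$. Let $T\to S^1$ be the mapping torus of $\sigma$ on $\Phi\mathcal G_1=K(\mathbf Z_p,2)$, with its section $S^1\subset T$. In weight one, $W_1=(U_1)_{h\mathbf Z}$ is the completion of $\Sigma^\infty(T/S^1)$.

The ring $H_*U$ is polynomial on $H_*U_1$. The action of $\sigma$ on it is trivial, since $\sigma$ acts on $H_{2i}U_1$ by $(1+p)^i$. The Künneth spectral sequence for $H_*W$ therefore starts from $H_*U\otimes\Lambda(\Sigma H_*U_1)$. It collapses, because its generators have filtration at most one. These generators have weight one, so a count of dimensions shows that $H_*W$ is the free graded commutative algebra on $H_*(T,S^1)$.

Let $\omega\in\pi_2W_1$ be the bottom class. Put $\widetilde M=W[\omega^{-1}]$, and let
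$$M=\operatorname{colim}_n\Sigma^{-2n}W_n$$
be its part of weight zero. The same operation on the Thom spaces $MU(n)$ gives $MU$, so there is an $E_\infty$-map $MU\to M$. Since $(1+p)\omega=\omega$, we have $p=0$ in $\pi_0M$. By the homology calculation $M$ is connective with $\pi_0M=\mathbf F_p$, and truncation gives $M\to H$.

**The law.** Write the class of $\Sigma^\infty(T/S^1)\to\widetilde M$ as $\omega x$, with $x\in M^2(T,S^1)$. On a fibre, $x$ is the complex orientation. Let $\epsilon$ be the fundamental class of $S^1$. An $M$-algebra $E$ is $p$-complete, so the Leray-Hirsch theorem gives
$$E^*T=E_*[\epsilon][[x]],\qquad E^*(T\times_{S^1}T)=E_*[\epsilon][[x,y]].$$
The tensor product of line bundles thus defines a formal group law $F$ over $E_*[\epsilon]$.

A pointed self-map of $K(\mathbf Z_p,2)$ is determined, up to contractible choice, by its effect on $\pi_2$. So the fibrewise $(1+p)$-th power map of $T$ is the map induced by $\sigma$ on its own mapping torus. That map is freely homotopic to the identity. Hence $[1+p](x)=x$, and $F$ is a law.

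**The classes $t$ and $u$.** The inclusion $C_p\to GL_1$ is defined over $\mathbf Q(\zeta_p)$. It gives a fibrewise homomorphism $S^1\times BC_p\to T$, and we define $t+\epsilon u$ to be the pullback of $x$. Then $t$ is the usual Euler class. Since $H_2(T,S^1;\mathbf Z)=\mathbf Z/p$, the Bockstein of $x$ in $H^*(T,S^1)$ is $c\,\epsilon x$ with $c\ne0$. Pulling back gives $\beta u=-ct$, so $u$ generates $H^1(BC_p)$. The Atiyah-Hirzebruch spectral sequence for $M$ now collapses, and $M\wedge BC_{p+}$ is a free $M$-module with basis dual to the monomials in $t$ and $u$. Thus $E^*(BC_p)=E_*\{t\}$.

**The coefficients.** Over $M\wedge E$ there are two classes $x_M$ and $x_E$, and $x_M=h(x_E)$ for a unique $h\in G(\pi_*(M\wedge E))$. For $E=H$ the coefficients of $h$ are, up to sign, the images of the basis of $H_*(T,S^1)$ dual to the classes $x^{i+1}$ and $\epsilon x^{i+1}$. So $H_*M=\mathcal B$. Over $H\wedge H$ the corresponding series is additive. Restriction to $S^1\times BC_p$ shows that its coefficients are Milnor's generators [17], so it is the series $\xi$.

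Comparing the three classes over $H\wedge H\wedge M$ shows that the Milnor coaction on $H_*M$ is $h\mapsto h\circ\xi^{-1}$. By (1), $H_*M$ is a cofree comodule whose primitives are the subring $N$ classifying $(x+y)^h$. Hence there is a mod $p$ homology equivalence from $M$ to a split spectrum. Both spectra are connective with homotopy killed by $p$, so this is an equivalence. Thus $\pi_*M=N$, and $F$ is the universal law.

Multiplying a section $H\to M$ by a basis of $N$ gives $M_*X\cong N\otimes H_*X$ as $N$-modules, compatibly with reduction to $H_*X$. Finally, $\mathcal B\otimes N\to\pi_*(M\wedge M)$ is a map of connective free $N$-modules which is an isomorphism modulo $N_{>0}$. So it is an isomorphism, and the case of a general $E$ follows by base change. ∎

**Remark:** The cofibres defining $U$ can be taken fibrewise over $\Phi\mathcal G$. The Thom spectrum functor is symmetric monoidal and preserves colimits, so $M$ is the Thom spectrum of a $p$-complete spherical fibration. This is the sense in which we call it a bordism theory. We give no description of its cycles by manifolds.

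Recall from [18, III.1, III.3, IV.1] the Tate diagonal $X\to(X^{\wedge p})^{tC_p}$, which is natural and lax symmetric monoidal. For an $E_\infty$-ring it gives a natural ring map $\varphi:E\to E^{tC_p}$. On $\pi_0$ this is the total power operation $P:\pi_0E\to E^0(BC_p)$ followed by the canonical map. For an $M$-algebra, $\pi_*E^{tC_p}=E^*(BC_p)[t^{-1}]=K_t$, and we write $D_t$ for $\varphi$ on homotopy.

This applies also to the function spectrum $E^Z$ of a space $Z$. For finite $Z$, the map $\varphi$ fixes the classes coming from stable cohomotopy. Indeed $S^Z$ and $(S^Z)^{tC_p}$ both take finite colimits in $Z$ to limits, and at a point $\varphi$ is the unit. In particular $\varphi(\epsilon)=\epsilon$.

**Theorem 2.** *For every $M$-algebra $E$ the ring $E_*$ is naturally a $D$-ring. If a second $M$-algebra structure on the same $E_\infty$-ring has the class $h(x)$ in place of $x$, then $h$ is compatible and the second $D$-ring is $(E_*)^h$. In particular $M_*E=\Gamma E_*$.*

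*Proof.* We first extend Quillen's formula [19] to $T$. The map $\Sigma^\infty_+\Phi\mathcal G\to\widetilde M$ is an equivariant $E_\infty$-map with trivial action on its target. So $P(\omega x)$ is induced by the homomorphism $GL_1\times C_p\to GL_p$ given by scalars and cyclic permutations. Over $\mathbf Q(\zeta_p)$ this representation is a sum of $p$ characters. Hence
$$P(\omega x)=\omega^pg_t(x)\quad\text{in }\widetilde M^0(T\times BC_p).$$
Restrict to a sphere $S^2$ in a fibre of $T$. There $\epsilon=0$, $x^2=0$ and $\varphi(x)=x$. We obtain
$$\varphi(\omega)=\omega^p\chi_t,\qquad\text{and therefore}\qquad\varphi(x)=f_t(x)\ \text{ on }T. \tag{5}$$

Since $\varphi(x)$ is a multiple of $x$, the map $\varphi$ can be applied termwise to power series. Applying it to $F(x,y)$ gives (D3). Pulling (5) back to $S^1\times BC_p$ shows in the same way that $\varphi$ on $E^*(BC_p)$ is the extension of $D_s$ prescribed in (D4).

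For $r$ of degree zero, $P(r)$ restricts to $r^p$ at a point and comes from $B\Sigma_p$. The class $P(P(r))$ comes from $B\Sigma_{p^2}$, in which the interchange of the two factors $C_p$ is a conjugation. So (D1), (D2) and (D4) hold in degree zero, for every $M$-algebra.

For general $r$ pass to $(E\wedge_M\widetilde M)^{S^1}$. Its homotopy is $E_*[\omega^{\pm1}][\iota]$, with $|\iota|=-1$ and $\varphi(\iota)=\iota$. One of $\omega^{-m}r$ and $\iota\omega^{-m}r$ has degree zero. By (5) and (2), $D_t\omega=\omega^p\chi_t$ is invariant and $D_sD_t\omega=\omega^{p^2}\Delta$ is symmetric. So the three axioms for that element imply them for $r$.

A second structure has law $F^h$ and has $h(\mathbf t)$ in place of $\mathbf t$, while $\varphi$ is unchanged. Computing $\varphi(h(x))$ by (5) in each structure gives (3), and the second operation is $(h^*)^{-1}D_t$. For the last assertion, apply this and Proposition 1 to the two structures on $M\wedge E$. ∎

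**Example:** The ring $N$ is the initial $D$-ring, since (D3) determines $D_t$ on the coefficients of $F$.

## 3. The Nishida relations in mod $p$ homology.

The topological content of this section is known; see [5] and [2]. We need it in the language of Section 1.

Let $S$ be a $Q$-ring. If $\xi$ is additive, then so is the series $Q_t\xi$ defined by (3). Thus the $Q$-structure of $\mathcal B\otimes S$ descends to $\mathcal A\otimes S$. We put $\Gamma_0S=(\mathcal A\otimes S)^\xi$, which is a $Q$-ring and a quotient of $\Gamma S$.

**Example:** The linear term of (3) gives
$$Q_t(\tau_0)=\tau_0+\frac ut-\frac{u+\sum\tau_it^{p^i}}{\sum\xi_it^{p^i}}=\xi_1ut^{p-2}-(\tau_1-\tau_0\xi_1)t^{p-1}+\cdots. \tag{6}$$
This agrees with the formulas $\beta Q^1\tau_0=\xi_1$ and $Q^1\tau_0=\tau_1-\tau_0\xi_1$ of [2], up to the customary signs.

**Definition:** A multiplicative coaction $\alpha:S\to\mathcal A\otimes S$ on a $Q$-ring satisfies the *Nishida relations* if it is a $D$-map $S\to\Gamma_0S$. Such objects form a category $\mathbf Q^{\mathcal A}$.

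Put $\theta=u/t$. By (D2), in a $Q$-ring we can write
$$Q_t(r)=\sum_jt^{(p-1)j}\,(q^jr+\theta\,b^jr).$$
By (D1), $q^jr$ and $b^jr$ vanish for $2j\le|r|$, except that $q^jr=(-1)^jr^p$ when $2j=|r|$. Say that $q^j$ and $b^j$ have *index* $j$, and have *level* $pj$ and $pj-1$ respectively. A word in these operations is *admissible* if the index of each letter is at most the level of the letter on its right.

**Lemma 2.** *In a $Q$-ring, a two-letter word with outer index $i$, applied to $r$, is a linear combination of two-letter words of the same degree with inner level at least $i$, applied to $r$.*

*Proof.* We extract Adem relations from symmetry, as in [7] and [21]. Put $\eta=v/s$, $\lambda=(t/s)^{p-1}$ and $\mu=\lambda(1-\lambda)^{p-1}$. From $Q_s(\mathbf t)=f_s(\mathbf t)$ we find
$$Q_s(t^{p-1})=s^{p-1}\mu,\qquad Q_s(\theta)=(\theta-\eta)/(1-\lambda).$$
Fix $n$, and let $[qb](\mu)=\sum_j(q^{n-j}b^jr)\mu^j$. Define $[qq]$, $[bq]$ and $[bb]$ likewise; these sums are finite. The part of $Q_sQ_t(r)$ of total degree $n(p-1)$ in $s,t,u,v$ is $s^{n(p-1)}$ times
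$$[qq](\mu)+\eta\,[bq](\mu)+\frac{\theta-\eta}{1-\lambda}[qb](\mu)+\frac{\theta\eta}{1-\lambda}[bb](\mu).$$
Interchanging $\mathbf s$ and $\mathbf t$ replaces $\mu$ by $\mu'=\lambda^{-p}(1-\lambda)^{p-1}$. So (D4) gives
$$[qq](\mu)=\lambda^n[qq](\mu'),\qquad [bq](\mu)=\lambda^n[bq](\mu'),\qquad [bb](\mu)=\lambda^{n+1}[bb](\mu'),$$
$$[qb](\mu)=\lambda^n(1-\lambda)[bq](\mu')+\lambda^{n+1}[qb](\mu').$$
Expand the right sides as Laurent series in $\mu=\lambda+\cdots$. A word with inner level $l$ is multiplied there by a series of valuation $n-l$. It can contribute to the coefficient of $\mu^{n-i}$ only if $l\ge i$. ∎

Let $\mathbb PX$ be the free $E_\infty$-ring on a spectrum $X$.

**Theorem 3.** *For every $E_\infty$-ring $Y$, the Milnor coaction on the $Q$-ring $H_*Y$ satisfies the Nishida relations. For every spectrum $X$, the map $Q\langle H_*X\rangle\to H_*\mathbb PX$ is an isomorphism.*

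*Proof.* By Theorem 2, the left factor of $H\wedge H\wedge Y$ gives its homotopy the structure $\Gamma_0H_*Y$. The coaction is induced by inserting the unit in the middle, which is a map of algebras over that factor. This proves the first assertion.

We next identify the operations. Let $r:S^n\to E$, with $E$ an $H$-algebra. By naturality, $\varphi(r)$ is the image under $r^{\wedge p}$ of the Tate diagonal in $\pi_n(H\wedge(S^n)^{\wedge p})^{tC_p}=\mathbf F_p$. That class is nonzero, because the diagonal is multiplicative and $S^n$ is invertible. By the Thom isomorphism, $\varphi(r)$ is then a nonzero multiple of $t^{n(p-1)/2}$ times the class of $r^{\wedge p}$ in $E^{-pn}(BC_p)$. The coefficients of the latter class define the Dyer-Lashof operations. So $q^j$ and $b^j$ are $Q^j$ and $\beta Q^j$, up to nonzero scalars in each degree.

Call a word applied to a basis element of $H_*X$ *strict* if each letter, of index $j$ say, acts on an element of degree less than $2j$. Recall that $H_*\mathbb PX$ is the free graded commutative algebra on the strict admissible words [5, IX.2.1]. It therefore suffices to show that these words generate the ring $Q\langle H_*X\rangle$.

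All words together generate it, since $Q_t$ is a ring map. For a fixed basis element, length and degree, (D1) kills all but finitely many words. Rewriting an inadmissible pair by Lemma 2 raises the sequence of levels lexicographically, read from the right. So every word is a combination of admissible words of the same length. A word which is not strict is zero, or is up to sign a word applied to a $p$-th power. In the second case it is a polynomial in shorter words, since $Q_t$ is a ring map. Induction on the length completes the proof. ∎

## 4. The Nishida relations in $M$-bordism.

**Definition:** A *Landweber-Novikov coaction* on an $N$-module $V$ is a comodule structure $\phi:V\to\mathcal B\otimes V$ which is linear over the map $N\to\mathcal B\otimes N$ classifying $F^h$.

**Example:** For any spectrum $X$, inserting the unit in the middle of $M\wedge M\wedge X$ defines such a coaction on $M_*X$. It is coassociative because the changes of parameter between three factors $M$ compose. For the same reason, the coaction on $M_*E=\Gamma E_*$ is $\delta$ when $E$ is an $M$-algebra.

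**Definition:** A multiplicative Landweber-Novikov coaction on a $D$-ring $R$ satisfies the *Nishida relations* if it is a $D$-map $R\to\Gamma R$. Equivalently, the square

$$\begin{array}{ccc} R & \xrightarrow{D_t} & R\{t\}[t^{-1}] \\ \phi \downarrow & & \downarrow \phi \\ \mathcal B\otimes R & \xrightarrow{D_t} & (\mathcal B\otimes R)\{t\}[t^{-1}] \end{array}$$

commutes, where the lower map is given by (3) and the right map sends $\mathbf t$ to $h(\mathbf t)$. Such objects form a category $\mathbf D^{\mathcal B}$.

**Theorem 4.** *For every $E_\infty$-ring $Y$, and in particular for every $E_\infty$-space, the $D$-ring $M_*Y$ satisfies the Nishida relations. For every spectrum $X$, the map $D\langle M_*X\rangle\to M_*\mathbb PX$ is an isomorphism.*

*Proof.* The coaction is induced by a map $M\wedge Y\to M\wedge(M\wedge Y)$ of algebras over the left factor. By Theorem 2 the homotopy of its target is $\Gamma M_*Y$. This proves the first assertion.

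For the second, put
$$L(X)=\pi_*(M\wedge H\wedge X)=\mathcal B\otimes H_*X=\mathcal B\otimes_NM_*X .$$
By Theorem 3, the factor $H$ makes $L(\mathbb PX)$ the free $Q$-ring under $\mathcal B$ on the $\mathcal B$-module $L(X)$. By Lemma 1, $S\mapsto S^h$ is an isomorphism from the category of $Q$-rings under $\mathcal B$ to that of $D$-rings under $\mathcal B^h$. It does not change the underlying $\mathcal B$-algebras. So $L(\mathbb PX)^h$ is the free $D$-ring under $\mathcal B^h$ on $L(X)$, which is $\mathcal B^h\otimes_ND\langle M_*X\rangle$.

By Theorem 2, $L(\mathbb PX)^h$ is the structure given by the factor $M$. Thus the map in the statement becomes an isomorphism after applying $\mathcal B\otimes_N-$. By (1), $\mathcal B$ is a nonzero free $N$-module, so the map is an isomorphism. ∎

**Proposition 2.** *A Landweber-Novikov coaction on $V$ extends uniquely to a multiplicative coaction on $D\langle V\rangle$ satisfying the Nishida relations.*

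*Proof.* The map $V\to\mathcal B\otimes V\to\Gamma D\langle V\rangle$ is $N$-linear, so it extends uniquely to a $D$-map. The counit and coassociativity identities compare $D$-maps which agree on $V$. ∎

Thus $M_*\mathbb PX$, with its operations and its coaction, is an algebraic functor of the comodule $M_*X$.

For a $D$-ring $R$ let $\bar R=R\otimes_N\mathbf F_p$, the universal $Q$-ring under $R$. If $R\in\mathbf D^{\mathcal B}$, the composite $R\to\Gamma R\to\Gamma_0\bar R$ factors through $\bar R$ and makes it an object of $\mathbf Q^{\mathcal A}$.

**Theorem 5.** *The functor $R\mapsto\bar R$ is an equivalence $\mathbf D^{\mathcal B}\simeq\mathbf Q^{\mathcal A}$. It takes $M_*Y$ to $H_*Y$.*

*Proof.* For $S\in\mathbf Q^{\mathcal A}$ let $IS$ be the equalizer of the two $D$-maps $\Gamma S\to\Gamma\Gamma_0S$ induced by $\delta$ and by $\alpha$. It is a sub-$D$-ring of $\Gamma S$.

Forget the operations for a moment, and let $Z$ be the functor represented by $S$. On points the two maps are $(h,\xi,z)\mapsto(h\circ\xi,z)$ and $(h,\xi,z)\mapsto(h,\xi z)$. By (1), $IS$ represents $G\times^{G_0}Z\cong G_1\times Z$. This functor has a $G$-action and an equivariant map to $G/G_0$ with fibre $Z$. So $\delta$ restricts to a Landweber-Novikov coaction on $IS$, and the counit induces an isomorphism $\overline{IS}\to S$.

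Conversely, $R\in\mathbf D^{\mathcal B}$ represents a functor $X$ with a $G$-action and an equivariant map to $G/G_0$. The fibre $X_0$ is represented by $\bar R$. By (1), $G\times^{G_0}X_0\to X$ is bijective. So $R\to\Gamma R\to\Gamma\bar R$ is an isomorphism onto $I\bar R$.

The coaction on $IS$ and both isomorphisms are obtained from $D$-maps by composition, restriction and reduction. Hence they preserve the operations. The last assertion follows from Theorem 1 and naturality for $M\to H$. ∎

Recall that an $H_\infty$-ring is an algebra for the monad $\mathbb P$ on the stable homotopy category. The next theorem shows that every model of the axioms occurs in topology. Its analogue for algebras in the homotopy category of $H$-modules is recalled by Lawson in [13].

**Theorem 6.** *The functor $\pi_*$ lifts to an equivalence from the category of $H_\infty$-rings under $M$ to the category of $D$-rings. On $M$-algebras it gives the structure of Theorem 2.*

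*Proof.* Homology is an equivalence from split spectra to cofree $\mathcal A$-comodules. Moreover, if $E$ is split and $X$ is arbitrary, then $[X,E]$ is the set of comodule maps $H_*X\to H_*E$. A ring spectrum $E$ under $M$ is a retract of $M\wedge E$, so it is split.

By Theorem 3, homology carries the monad $\mathbb P$ to $Q\langle-\rangle$. An $H_\infty$-structure on a split $E$ is therefore a $Q$-structure on $H_*E$ whose structure map $Q\langle H_*E\rangle\to H_*E$ is a comodule map. The coaction on $Q\langle H_*E\rangle$ is the $D$-map extending $\alpha$. So this condition says exactly that $\alpha:H_*E\to\Gamma_0H_*E$ is a $D$-map. Morphisms correspond in the same way. Thus $H_\infty$-rings under $M$ are equivalent to those objects of $\mathbf Q^{\mathcal A}$ under $H_*M$ which are cofree as comodules.

By Theorem 5, the objects of $\mathbf Q^{\mathcal A}$ under $H_*M$ correspond to the objects $R'$ of $\mathbf D^{\mathcal B}$ under $M_*M=\Gamma N$. Such an $R'$ represents a functor with an equivariant map to $G$, and this functor is the product of $G$ with the fibre over the identity. So if $R=R'\otimes_{\Gamma N}N$, formed along the counit, the $D$-map $R'\to\Gamma R'\to\Gamma R$ is an isomorphism. Also $\Gamma R\otimes_{\Gamma N}N=R$ for every $D$-ring $R$. Hence $R\mapsto\overline{\Gamma R}$ is an equivalence from $D$-rings to the objects of $\mathbf Q^{\mathcal A}$ under $H_*M$.

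Finally, write the law of $R$ as $(x+y)^a$ with $a\in G_1(R)$. The series which make it additive are the $\xi\circ a^{-1}$ with $\xi\in G_0$. So $\overline{\Gamma R}\cong\mathcal A\otimes R$ is always cofree, and the corresponding spectrum has homotopy $R$. The last assertion follows from $M_*E=\Gamma E_*$. ∎

We do not claim that these $H_\infty$-structures refine to $E_\infty$-structures.

## 5. Characteristic numbers and complex bordism.

The unit of $H$ induces a *Boardman map*
$$\rho:M_*X\to\pi_*(M\wedge H\wedge X)=\mathcal B\otimes H_*X .$$
It is injective because $M$ is split. Also $H_*MU$ is the subring $\mathbf F_p[h_1,h_2,\ldots]$ of $\mathcal B$. These two facts give the following.

**Proposition 3.** *A complex bordism class of a space $X$ vanishes in $M_*X$ if and only if all its mod $p$ Chern numbers, including those involving $H^*X$, vanish.*

By Theorem 4, $M_*\mathbb PS^n$ is the free $D$-ring on a generator $z$ of degree $n$. For $n=0$ it is the $M$-bordism of $\coprod_kB\Sigma_k$, the classifying space of finite coverings. If $a\in M_*\mathbb PS^n$ and $r$ has degree $n$ in a $D$-ring, let $a\circ r$ be the image of $a$ under $z\mapsto r$. Likewise $\mathcal B\otimes H_*\mathbb PS^n$ is the free $Q$-ring under $\mathcal B$ on $z$. So its elements act by substitution on every $Q$-ring under $\mathcal B$.

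**Theorem 7.** *For every $E_\infty$-ring $Y$, every $r\in M_nY$ and every $a\in M_*\mathbb PS^n$, we have*
$$\rho(a\circ r)=\rho(a)\circ\rho(r).$$

*Proof.* By Theorem 2, $\rho$ is a $D$-map $M_*Y\to\Gamma H_*Y$. The substitution $z\mapsto\rho(r)$ fixes $h$, so it is also a $D$-map $\Gamma H_*\mathbb PS^n\to\Gamma H_*Y$. Both sides are thus $D$-maps in the variable $a$, and they agree on $z$. ∎

We now show that the theory cannot be built on the even ring $MU_*/(p,v_1,\ldots)$ in place of $N$. The argument is of the kind used by Hu, Kriz and May [11] and by Senger [20] to exclude structured maps between $BP$ and $MU$.

**Proposition 4.** *There is no $E_\infty$-map $MU\to E$ which is surjective on homotopy with kernel $(p,v_1,v_2,\ldots)$.*

*Proof.* Suppose there is one. The sequence $p,v_1,\ldots$ is regular and acts by zero on $H_*MU$. The Künneth spectral sequence over $MU$ is therefore generated in filtrations zero and one, and it gives
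$$H_*E=\mathbf F_p[h_1,h_2,\ldots]\otimes\Lambda[e_0,e_1,\ldots],\qquad|e_j|=2p^j-1.$$
We may assume that $E\to H$ sends $e_0$ to $\tau_0$. The operations preserve the ideal of elements of positive degree, hence also its square. We compute modulo this square.

By (6), $b^1e_0$ maps to the indecomposable element $\xi_1$. So $b^1e_0\equiv c\,h_{p-1}$ with $c\ne0$. Take (3) for the additive law, set $\epsilon=0$ and divide by $f_t(x)$. Since $f_t(x)=x$ modulo $x^p$, the coefficient of $x^{p-1}$ gives
$$Q_t(h_{p-1})\equiv\sum_{m\geq p-1}\binom m{p-1}h_m\sum_{i\in\mathbf F_p}(it)^{m-p+1}.$$
For $m=(2p+1)(p-1)$ the binomial coefficient is 1 modulo $p$. Hence $q^{2p}b^1e_0\equiv-c\,h_m\not\equiv0$.

On the other hand, by Lemma 2, $q^{2p}b^1e_0$ is a combination of the elements $b^{2p+1-l}q^le_0$ with $l\ge2$ and $q^{2p+1-l}b^le_0$ with $l\ge3$. For $l\geq3$ the outer index is at most $2(p-1)$ and the inner element has degree at least $6(p-1)$, so these terms vanish. Only $b^{2p-1}q^2e_0$ remains. But $q^2e_0$ has odd degree $4p-3$, which is not of the form $2p^j-1$, so it is decomposable. Thus $q^{2p}b^1e_0\equiv0$, a contradiction. ∎

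**Remark:** For $p=2$, delete $\epsilon,u,v$ and the classes $k_i,\tau_i,a_i'$. Give $x,y,s,t$ degree $-1$, and take $m=|r|$ in (D1). Let $W$ be the graded ring of Thom spaces $MO(n)$, with $\omega$ of degree 1, and let $T=RP^\infty$ over a point. No Adams operation is needed, since the square of a real line bundle is trivial, and $M=MO$. There are no operations $b^j$, and the bound $2j$ of Section 3 becomes $j$. With these changes the proofs of Theorems 1–7 go through.

The total square of [3] is then $t^{-|r|}D_t(r)$, and the extra variable $h_0$ of [4] records the grading. In the formula of [4] for $D_t(h)$, the argument $x(x+t)$ should be read as $xF(x,t)$. One recovers the theorems of [4], now for all $E_\infty$-rings. Theorem 6 adds that the graded $D$-rings of [3] are equivalent to the $H_\infty$-rings under $MO$.
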